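\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,microtype}
\usepackage[vmargin=1in,hmargin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate[0]{label=(\alph*)}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}^{\mathrm{TOP}}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\title{Flexible algebraic curves and framed disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

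\begin{document}

\begin{abstract}
Lehman and Lewis showed that smooth members of a sufficiently ample linear system on a simply connected projective surface are topologically (spin) flexible. We give a short proof under a weaker ampleness hypothesis. It uses neither the monodromy of the linear system nor a classification theorem for 4-manifolds. A Euclidean algorithm in the second homotopy group of the exterior produces a dual sphere, and Freedman's disk embedding theorem then shows that every nonseparating simple closed curve bounds an embedded disk with any framing that Rochlin's form allows. Twisting along these disks gives all of the required mapping classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented surface, smoothly embedded in a closed, oriented, simply connected smooth 4-manifold $M$. The classes in the mapping class group $\Mod(\Sigma)$ that are induced by orientation preserving homeomorphisms of $(M,\Sigma)$ form the \textit{topological extendable subgroup} $\E(M,\Sigma)$. When $\Sigma$ is characteristic, this group lies in the stabilizer $\Mod(\Sigma)[q_\Sigma]$ of Rochlin's quadratic form $q_\Sigma$. One calls $\Sigma$ \textit{topologically (spin) flexible} when there is no further constraint:
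\[
\E(M,\Sigma)=\begin{cases}\Mod(\Sigma)[q_\Sigma]&\text{if $\Sigma$ is characteristic,}\\ \Mod(\Sigma)&\text{otherwise.}\end{cases}
\]

Our purpose is to give a short proof of the flexibility theorem of Lehman-Lewis \cite[Theorem A]{LL}. A line bundle $L$ on a complex surface $X$ \textit{generates $k$-jets at $p\in X$} if, in local coordinates and a local trivialization at $p$, every polynomial of degree at most $k$ is the $k$-jet of a global section. A $k$-jet ample bundle has this property at every point \cite{BeS}.

\begin{maintheorem}\label{thmA}
Let $X$ be a simply connected smooth projective surface, and let $L$ be an ample line bundle that generates 5-jets at some point of $X$. Then every smooth curve in $|L|=\mathbb{P}H^0(X;L)$ is topologically (spin) flexible. In particular, this holds if $L$ is the tensor product of a very ample bundle $L_1$ and a 6-jet ample bundle $L_2$.
\end{maintheorem}

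The last assertion is the theorem of Lehman-Lewis. The first also covers, for example, plane curves of degree at least five and curves in $\C P^1\times\C P^1$ with both degrees at least five.

The proof in \cite{LL} rests on three substantial theories: the computation of the monodromy of $|L|$ by Banerjee-Salter \cite{BS}, the work of Calderon-Salter on higher spin mapping class groups \cite{CS}, and the surgery theoretic classification of 4-manifolds with boundary and fundamental group $\Z$ by Conway-Powell \cite{CP}. None of these is used here. From topological 4-manifold theory we take only normal bundles and the disk embedding theorem for a single disk \cite{FQ}, on which \cite{CP} also depends.

\vspace{0.2cm}

\noindent\textbf{Framed disks.} Say that $\Sigma$ has an \textit{algebraically trivial handle} if some smooth 4-ball in $M$ meets $\Sigma$ in a pushed in Seifert surface $F$, and there are $a,b\in H_1(F;\Z)$ on which the Seifert form $\theta(u,v)=\lk(u^+,v)$ satisfies
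\begin{equation}\label{handle}
\theta(a,b)=1,\qquad \theta(b,a)=\theta(a,a)=\theta(b,b)=0.
\end{equation}
This is the Seifert form of a standard punctured torus. We deduce Theorem \ref{thmA} from the following topological statement.

\begin{maintheorem}\label{thmB}
Suppose that the knot group $\pi_1(M-\Sigma)$ is cyclic and that $\Sigma$ has an algebraically trivial handle.
\begin{enumerate}
\item Let $\gamma\subset\Sigma$ be a nonseparating simple closed curve and let $n\in\Z$. If $\Sigma$ is characteristic, assume $n\equiv q_\Sigma(\gamma)\bmod 2$. Then $\gamma$ bounds a locally flat embedded disk with relative Euler number $n$ whose interior misses $\Sigma$.
\item If $\Sigma$ has genus at least three, then it is topologically (spin) flexible.
\end{enumerate}
\end{maintheorem}

\begin{rmk}[\textbf{Related results}]
Adding an actual trivial handle is known to produce (spin) flexibility in several cases. Hirose \cite{Hi05} and Lehman \cite{Le} proved smooth results of this kind for plane curves, and Lehman-Lewis \cite[Theorem D]{LL} proved a topological one for certain Milnor fibers of type $A$. For surfaces bounded by a knot and with trivial knot group, topological (spin) flexibility was proved by Pyronneau \cite{Py}, building on work of Boyer. For finite cyclic knot groups there is an algebraic description of the extendable subgroup due to Conway and Kasprowski, discussed in \cite[Section 1.1]{LL}. We do not use these results.
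\end{rmk}

\subsection{General overview}
Since the knot group $\langle t\rangle$ is cyclic, $\gamma$ bounds an immersed disk $D$ in the exterior of $\Sigma$. To replace $D$ by an embedded disk we need a sphere $B$ with equivariant intersection numbers $\lambda(B,B)=0$ and $\lambda(D,B)=1$. The handle supplies isotropic spheres $A,B$ with $\lambda(A,B)=1-t$. The main step (Lemma \ref{euclid}) runs the Euclidean algorithm on such pairs until the ordinary intersection number $D\cdot B$ is $1$. At that point $\lambda(D,B)-1$ is a multiple of $1-t$, and this error is removed by tubing $D$ into copies of $A$. For Theorem \ref{thmA}, ampleness makes the knot group cyclic, and the handle is found in the Milnor fiber of $x^4+y^5$.

Several of the ingredients are borrowed. Rudolph \cite{Ru} introduced the idea of applying Freedman's work to pieces of algebraic curves with trivial Alexander polynomial, and Baader-Feller-Lewark-Liechti \cite[Section 2]{BFLL} found such a piece in the fiber surface of the $(4,5)$-torus knot. Using jets to place a Milnor fiber on the curve, and then studying the equivariant intersection form of its exterior, follows \cite{LL}. The moves in Lemma \ref{euclid} are modeled on Eichler transvections, a standard tool in cancellation arguments such as \cite{HK}. The passage from disks to Dehn twists goes back to Hirose \cite{Hi02,Hi05}.

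\subsection{Outline of the paper}
Section 2 collects the standard facts that reduce flexibility to the existence of disks. Section 3 constructs the disks and proves Theorem \ref{thmB}. Section 4 verifies its hypotheses for complex curves and proves Theorem \ref{thmA}.

\section{Rochlin's form and extendable twists}

Let $\nu\Sigma$ be a closed tubular neighbourhood of $\Sigma$, and let $W=M-\operatorname{int}\nu\Sigma$ be the exterior. In Sections 2 and 3 we assume that $\pi=\pi_1(W)$ is cyclic. A meridian normally generates $\pi$, because $M$ is simply connected, and hence generates it. Since $H_2(\pi;\Z)=0$, Hopf's exact sequence shows that
\begin{equation}\label{hopf}
\pi_2(W)\to H_2(W;\Z)\quad\text{is surjective.}
\end{equation}

\subsection{Membranes and Rochlin's form}
A \textit{membrane} for a simple closed curve $\gamma\subset\Sigma$ is a generically immersed disk $D$ in $M$ with boundary $\gamma$, which begins with a collar of radii of $\nu\Sigma$ and is elsewhere transverse to $\Sigma$. The collar ends on a \textit{push-off} $\gamma'\subset\partial W$. Write $D\cdot\Sigma$ for the signed count of interior intersections. The \textit{relative Euler number} $e(D)\in\Z$ is the obstruction to extending the normal vector field of $\gamma$ in $\Sigma$ to a nowhere zero normal field on $D$.

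If $D$ lies in $W$ apart from its collar, we call it an \textit{exterior disk} and regard it as a disk in $W$ bounded by $\gamma'$. Then $e(D)$ is the difference between the framings of $\gamma'\subset\partial W$ induced by $D$ and by $\Sigma$. This also defines $e(D)$ for locally flat embedded exterior disks, since these have normal bundles \cite[Section 9.3]{FQ}. Immersed exterior disks always exist, because winding a push-off around the meridian a suitable number of times makes it null-homotopic in $W$.

We use the following elementary properties of $e$ (see \cite{FK} and \cite[Chapter 1]{FQ}).
\begin{enumerate}[label=(E\arabic*)]
\item Adding a local double point changes $e(D)$ by $\pm2$, with either sign available.
\item A boundary twist changes $D\cdot\Sigma$ by $\pm1$, with either sign available, and preserves the parity of $e(D)+D\cdot\Sigma$.
\item Tubing $D$ into an immersed sphere $Z$ changes $e(D)$ by $Z\cdot Z$ modulo $2$, and changes $D\cdot\Sigma$ by $Z\cdot\Sigma$.
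\item If $D$ and $D_1$ share a collar, then $e(D)-e(D_1)\equiv\langle w_2(M),[D-D_1]\rangle\bmod 2$.
\end{enumerate}
When $\Sigma$ is characteristic, \textit{Rochlin's form} is given by
\[ q_\Sigma(\gamma)=e(D)+D\cdot\Sigma \mod 2 \]
for any membrane $D$. It is a quadratic refinement of the intersection pairing on $H_1(\Sigma;\Z/2\Z)$ \cite{FK}.

\begin{proposition}\label{upper}
If $\Sigma$ is characteristic, then $\E(M,\Sigma)\le\Mod(\Sigma)[q_\Sigma]$.
\end{proposition}

\begin{proof}
This is well known (see \cite[Sections 6 and 9]{KT}); here is the argument in our setting. Normal bundles are unique up to ambient isotopy \cite[Section 9.3]{FQ}, so a homeomorphism $h$ of the pair may be assumed to restrict to a bundle automorphism of $\nu\Sigma$. It then takes a push-off of $\gamma$ to a push-off of $h(\gamma)$, and respects the framings induced by $\Sigma$. For an exterior disk $D$, the number $e(D)$ agrees modulo $2$ with the homological self-intersection of $D$ in $W$ relative to this framing, since each double point contributes $\pm2$. Homological intersection numbers are preserved by $h$, so $q_\Sigma(h(\gamma))=q_\Sigma(\gamma)$.
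\end{proof}

\begin{lemma}\label{parity}
Let $\gamma$ and $n$ be as in Theorem \ref{thmB}(a). Then $\gamma$ has an immersed exterior disk $D$ with $e(D)\equiv n\bmod2$.
\end{lemma}

\begin{proof}
If $\Sigma$ is characteristic, any exterior disk will do. Otherwise $Z\cdot Z+Z\cdot\Sigma$ is odd for some $Z\in H_2(M)=\pi_2(M)$. By (E3) there is then a membrane $D_1$ with $e(D_1)+D_1\cdot\Sigma\equiv n$, and by (E2) we may assume $D_1\cdot\Sigma=0$. With its collar removed, $D_1$ defines a class in $H_2(M,\gamma')$ whose image in $H_2(M,W)\cong\Z$ is $D_1\cdot\Sigma=0$. This class therefore lifts to $H_2(W,\gamma')$. In particular $\gamma'$ is null-homologous in $W$, hence null-homotopic. By \eqref{hopf} we can add a sphere to a null-homotopy to get an exterior disk $D$ representing the lift. Now (E4) gives $e(D)\equiv e(D_1)\equiv n$.
\end{proof}

\subsection{Twisting along embedded disks}
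Write $T_\gamma$ for the Dehn twist about $\gamma$. The two constructions below are known as the Hopf band trick and the tube isotopy; see \cite{Hi05} and \cite[Section 2]{Le}.

\begin{proposition}\label{twists}
Suppose that $\gamma$ has a locally flat embedded exterior disk $D$. If $e(D)=\pm1$, then $T_\gamma\in\E(M,\Sigma)$. If $e(D)=0$, then $T_\gamma^2\in\E(M,\Sigma)$.
\end{proposition}

\begin{proof}
Let $U=[0,1]\times\gamma$ be an annular neighbourhood of $\gamma$ in $\Sigma$, and trivialize $\nu\Sigma|_U=U\times D^2$ so that $\gamma'$ is a constant section. A normal disk bundle of $D$ in $W$ is a 2-handle attached to $U\times D^2\cong S^1\times D^3$ along $\gamma'$, and it cancels the 1-handle. The union is a 4-ball $N$ with $N\cap\Sigma=U$. Moreover $U$ is obtained by pushing in an unknotted annulus in $\partial N$ with $\pm e(D)$ full twists. It suffices to realize the twist by a homeomorphism of $(N,U)$ fixing $\partial N$, since this extends by the identity.

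If $e(D)=\pm1$, the annulus is a Hopf band $H$, the page of an open book on $S^3$ whose monodromy is a Dehn twist. Flowing once around the open book gives an isotopy $h_s$ of $S^3$ fixing $\partial H$, with $h_0=\mathrm{id}$ and $h_1|_H=T_\gamma^{\pm1}$. Identify $N$ with the unit ball so that $U$ consists of $H$ at radius $1/2$ and $\partial H$ at each larger radius. Use $h_1$ on the spheres of radius $r\le1/2$, and $h_{2-2r}$ on those of radius $r\ge1/2$.

If $e(D)=0$, then $(N,U)\cong[0,1]\times(D^3,S^1)$, where $S^1$ is a round circle of radius $1/2$ centered at the origin. The loop of rotations about its axis through the angles $4\pi s$, $s\in[0,1]$, is null-homotopic in $\mathrm{SO}(3)$. So there is a continuous family $\rho_{s,r}\in\mathrm{SO}(3)$ that equals this loop for $r\le1/2$ and is the identity when $r=1$ or $s\in\{0,1\}$. Use the map $(s,v)\mapsto(s,\rho_{s,|v|}v)$.
\end{proof}

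\subsection{Generating the stabilizer of a quadratic form}

\begin{proposition}\label{generators}
Let $\Sigma$ have genus at least three, and let $q$ be a quadratic refinement of the intersection pairing on $H_1(\Sigma;\Z/2\Z)$. Then $\Mod(\Sigma)[q]$ is generated by the $T_\gamma$ with $q(\gamma)=1$ and the $T_\gamma^2$ with $q(\gamma)=0$, where $\gamma$ ranges over nonseparating simple closed curves.
\end{proposition}

\begin{proof}
These elements preserve $q$, and the group $G$ they generate contains the square of every nonseparating twist. By Humphries \cite{Hu}, such squares generate the kernel of the action of $\Mod(\Sigma)$ on $H_1(\Sigma;\Z/2\Z)$. Every nonzero mod 2 class is carried by a nonseparating curve, so the image of $G$ contains the transvection along every vector $v$ with $q(v)=1$. By Dieudonn\'e's theorem (see \cite[Chapter 14]{Gr}), these transvections generate the orthogonal group of a nonsingular quadratic form over $\Z/2\Z$ of dimension at least six. Hence $G=\Mod(\Sigma)[q]$.
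\end{proof}

\section{Embedding disks via the equivariant intersection form}

\subsection{The disk embedding theorem}
Let $t\in\pi$ be a meridian, let $\Lambda=\Z[\pi]$ with the involution $\bar t=t^{-1}$, and let $\varepsilon\colon\Lambda\to\Z$ be the augmentation. Its kernel is $I=(1-t)\Lambda=(1-t^{-1})\Lambda$. On $\pi_2(W)=H_2(\widetilde W;\Z)$ we have the Hermitian form
\[ \lambda(R,S)=\sum_{g\in\pi}(R\cdot gS)_{\widetilde W}\,g\in\Lambda, \]
which is $\Lambda$-linear in $R$. The same formula defines $\lambda(D,S)$ for an exterior disk $D$ with a chosen lift to the universal cover $\widetilde W$. Applying $\varepsilon$ recovers the ordinary intersection numbers $R\cdot S$ and $D\cdot S$ in $W$.

\begin{theorem}[Freedman, Freedman-Quinn]\label{DET}
Let $V$ be a connected oriented 4-manifold with cyclic fundamental group, and let $D$ be a generically immersed disk in $V$ with boundary embedded in $\partial V$. Suppose that some $B\in\pi_2(V)$ has $\lambda(D,B)=1$ and $\lambda(B,B)=0$. Then $V$ contains a locally flat embedded disk with the same framed boundary as $D$.
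\end{theorem}

\begin{proof}
This is the case of one disk in \cite[Theorem 5.1A]{FQ}, as formulated in \cite[Theorem A]{PRT}. Cyclic groups are good, and in an oriented manifold the hypothesis $\widetilde\mu(B)=0$ made there follows from $\lambda(B,B)=0$ \cite[Section 1.1]{PRT}.
\end{proof}

We look for $B$ in the $\Lambda$-submodule
\[ K=\ker\big(\pi_2(W)\to H_2(M;\Z)\big). \]
Ordinary intersection numbers vanish on $K$. Consequently, for $R,S\in K$,
\begin{equation}\label{even}
\lambda(R,S)\in I,\qquad\text{and}\qquad\lambda(R,R)=z+\bar z\ \text{ for some }z\in I.
\end{equation}
To see the second claim, represent $R$ by a generic immersion with normal Euler number $e$, and let $\mu\in\Lambda$ be the signed sum of its double point loops. Then $\lambda(R,R)=\mu+\bar\mu+e$ \cite[Section 1.7]{FQ}. Augmenting gives $e=-2\varepsilon(\mu)$, so $z=\mu-\varepsilon(\mu)$ works.

\subsection{Spheres from an algebraically trivial handle}

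\begin{defn}
A \textit{standard pair} is a pair $(A,B)$ of elements of $K$ with
\[ \lambda(A,A)=\lambda(B,B)=0,\qquad\lambda(A,B)=1-t. \]
\end{defn}

If $(A,B)$ is standard, then so are $(-A,-B)$ and $(-tB,A)$.

\begin{lemma}\label{pair}
If $\Sigma$ has an algebraically trivial handle, then a standard pair exists.
\end{lemma}

\begin{proof}
We recall a classical computation (cf.\ \cite{Ko}). Let $D^4\subset M$ be the ball containing the pushed in Seifert surface. After an isotopy, a smaller concentric ball $\Delta$ meets $\Sigma$ exactly in a copy $F\subset\partial\Delta$ of the Seifert surface. For a 1-cycle $u$ in the interior of $F$, let $u^\pm\subset\partial\Delta$ be its push-offs to the two sides of $F$, and let $c_u^\pm$ be 2-chains bounded by them that run through the interior of $\Delta$. Join $u^-$ to $u^+$ by a half-tube $\tau_u$, made of normal semicircles to $F$ lying outside $\Delta$.

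Fix a lift of the contractible set $\Delta-F$ to the universal cover of $M-\Sigma\simeq W$, and lift the chains $c_u^\pm$ to it. Each semicircle closes up inside $\Delta$ to a meridian, and we choose $t$ to be this meridian. So $\tau_u$, suitably lifted and oriented, completes a cycle
\[ S_u=t\,c_u^+-c_u^-+\tau_u\in H_2(\widetilde W;\Z). \]
Its projection lies in $D^4$, so $S_u\in K$.

To compute $\lambda(S_u,S_v)$, use semicircles of larger radius for $v$ than for $u$. The half-tubes then contribute no intersections. Chains in $\Delta$ intersect in the linking number of their boundaries, so $c_u^\pm\cdot c_v^-=\theta(u,v)$ and $c_u^\pm\cdot c_v^+=\theta(v,u)$. Therefore
\[ \lambda(S_u,S_v)=(1-t)\,\theta(u,v)+(1-t^{-1})\,\theta(v,u). \]
By \eqref{handle}, the pair $(S_a,S_b)$ is standard.
\end{proof}

\subsection{Finding a dual sphere}

\begin{lemma}\label{euclid}
Let $D$ be an exterior disk for a nonseparating curve $\gamma$. If a standard pair exists, then there is a standard pair $(A,B)$ with $D\cdot B=1$.
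\end{lemma}

\begin{proof}
Define $\phi\colon K\to\Z$ by $\phi(S)=D\cdot S$, so that $\phi(xS)=\varepsilon(x)\phi(S)$ for $x\in\Lambda$. We first check that $\phi$ is onto. Choose a simple closed curve $\beta\subset\Sigma$ crossing $\gamma$ once. The torus in $\partial W$ lying over $\beta$, pushed slightly into $W$, meets $D$ once and bounds a solid torus in $M$. By \eqref{hopf} it is homologous in $W$ to a sphere $S$. Then $S\in K$ and $\phi(S)=\pm1$.

Let $m$ be the least positive value of $|\phi(B)|$ over all standard pairs $(A,B)$, or $m=0$ if there is no positive value. Fix a standard pair with $\phi(B)=m$. We will show that $\phi(K)\subset m\Z$, which forces $m=1$.

Take any $R\in K$ with $\lambda(R,B)=0$. By \eqref{even}, $\lambda(A+R,A+R)=z+\bar z$ with $z\in I$. For $x\in\Lambda$, the element $A'=A+R+xB$ satisfies
\[ \lambda(A',B)=1-t,\qquad\lambda(A',A')=z+\bar z+x(1-t^{-1})+\bar x(1-t). \]
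Choosing $x$ with $x(1-t^{-1})=-z$ makes $(A',B)$ standard. It remains standard when we add an integer multiple of $1+t$ to $x$, because $(1+t)(1-t^{-1})=t-t^{-1}$ cancels with its conjugate. This changes $\phi(A')$ by an arbitrary multiple of $2m$, so if $m>0$ we can arrange that $|\phi(A')|\le m$.

The pair $(-tB,A')$ is also standard. Whether or not $m=0$, the definition of $m$ now gives $\phi(A')\in\{0,\pm m\}$. Hence
\[ \phi(A)+\phi(R)\in m\Z\qquad\text{for all $R\in K$ with $\lambda(R,B)=0$.} \]
The case $R=0$ gives $\phi(A)\in m\Z$, and so $\phi(R)\in m\Z$ for all such $R$. Finally, let $S\in K$ be arbitrary. By \eqref{even}, $\lambda(S,B)=y(1-t)$ for some $y\in\Lambda$. Then $\lambda(S-yA,B)=0$, and $\phi(S)=\phi(S-yA)+\varepsilon(y)\phi(A)\in m\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(a) Lemma \ref{parity} gives an exterior disk $D$ with $e(D)\equiv n\bmod2$. Lemmas \ref{pair} and \ref{euclid} give a standard pair $(A,B)$ with $D\cdot B=1$. Thus $\lambda(D,B)=1-y(1-t)$ for some $y\in\Lambda$. Tube $D$ into an immersed sphere in $W$ representing $yA$. The resulting exterior disk $D'$ has
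\[ \lambda(D',B)=\lambda(D,B)+y\,\lambda(A,B)=1. \]
Since $yA\in K$, property (E3) gives $e(D')\equiv n\bmod 2$. By (E1) we can arrange $e(D')=n$ without changing the homotopy class of $D'$. As $\lambda(B,B)=0$, Theorem \ref{DET} provides a locally flat embedded disk in $W$ with the same framed boundary as $D'$. Together with the collar, this is the required disk.

(b) If $\Sigma$ is not characteristic, part (a) with $n=1$ and Proposition \ref{twists} show that every nonseparating twist extends. These twists generate $\Mod(\Sigma)$ by the Dehn-Lickorish theorem \cite[Chapter 4]{FM}. If $\Sigma$ is characteristic, take $n=1$ when $q_\Sigma(\gamma)=1$ and $n=0$ when $q_\Sigma(\gamma)=0$. Proposition \ref{twists} then extends each generator in Proposition \ref{generators}, so $\Mod(\Sigma)[q_\Sigma]\le\E(M,\Sigma)$. Proposition \ref{upper} is the reverse inclusion.
\end{proof}

\section{Flexibility within ample linear systems}

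Let $X$ be a simply connected smooth projective surface, $L$ an ample line bundle on $X$, and $C\in|L|$ a smooth curve with exterior $W$.

\subsection{The knot group}
The following is a standard special case of Nori's results on complements of curves \cite{No}. We include the Morse theoretic proof, which is that of the Lefschetz hyperplane theorem \cite{Bo}.

\begin{lemma}\label{cyclic}
The curve $C$ is connected and $\pi_1(X-C)$ is cyclic.
\end{lemma}

\begin{proof}
Let $s$ be a section cutting out $C$, and give $L$ a metric of positive curvature. Then $-\log\|s\|^2$ is a strictly plurisubharmonic exhaustion of $X-C$, and we may take $W$ to be a large sublevel set. A small Morse perturbation has critical points of index at most two. Turning it upside down, we build $W$ from a collar of $\partial W$ by attaching handles of index at least two. So $\partial W$ and $C$ are connected, and $\pi_1(\partial W)\to\pi_1(W)$ is onto. The meridian is the fiber of the oriented circle bundle $\partial W\to C$. It is therefore central in $\pi_1(\partial W)$, and hence in $\pi_1(W)$. It also normally generates $\pi_1(W)$, so it generates.
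\end{proof}

\subsection{The Milnor fiber of $x^4+y^5$}
Put $f(x,y)=x^4+y^5$ and $\sigma_r(x,y)=(r^5x,r^4y)$ for $r>0$, so that $f\circ\sigma_r=r^{20}f$. Let $D^4\subset\C^2$ be the unit ball and fix a small $\delta>0$. Then
\[ F=\{w\in\partial D^4: f(w)\in[\delta,\infty)\} \]
is the fiber surface of the $(4,5)$-torus knot, of genus six \cite{Mi}. The smooth curve $f^{-1}(\delta)$ is transverse to $\partial D^4$, and $f^{-1}(\delta)\cap D^4$ is obtained by pushing $F$ inward along the orbits of $\sigma_r$.

\begin{lemma}[cf.\ {\cite[Section 2]{BFLL}}]\label{seifert}
There are classes $a,b\in H_1(F;\Z)$ satisfying \eqref{handle}.
\end{lemma}

\begin{proof}
Let $V_k$ be the $k\times k$ matrix with $1$ on the diagonal, $-1$ immediately above it, and $0$ elsewhere. Up to sign and transposition, which do not affect the claim, $F$ has Seifert matrix $V_3\otimes V_4$ \cite{Sa}. That is, $H_1(F;\Z)$ is the group of $3\times4$ integer matrices, and
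\[ \theta(u,v)=\sum_{i,j}u_{ij}\,(v_{ij}-v_{i+1,j}-v_{i,j+1}+v_{i+1,j+1}), \]
where entries out of range are zero. For
\[
a=\begin{pmatrix}1&1&0&0\\1&0&-1&0\\0&-1&-1&0\end{pmatrix},\qquad
c=\begin{pmatrix}0&0&0&0\\0&0&0&1\\0&0&0&0\end{pmatrix}
\]
we find $\theta(a,a)=6-2-2-2=0$, $\theta(c,a)=0$ and $\theta(a,c)=\theta(c,c)=1$. Take $b=c-a$.
\end{proof}

\begin{lemma}\label{local}
If $L$ generates 5-jets at a point $p$, then some smooth 4-ball in $X$ meets $C$ in a pushed in copy of $F$.
\end{lemma}

\begin{proof}
The smooth curves form a nonempty Zariski open subset of $|L|$. This subset is dense and connected, so its members are ambiently isotopic, and it suffices to treat any one of them. Choose coordinates $x,y$ centered at $p$ and a local trivialization of $L$. Take sections $s_0,s_1$ such that $s_0$ has 5-jet $f$ and $s_1(p)=1$. Under $\sigma_r$, a monomial of degree at least six is multiplied by $r^k$ with $k\geq24$. Hence
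\[ r^{-20}\,(s_0-\delta r^{20}s_1)\circ\sigma_r\longrightarrow f-\delta\qquad\text{in $C^1(D^4)$ as $r\to0$.} \]
Fix $r$ small, and choose a section $s$ defining a smooth curve and so close to $s_0-\delta r^{20}s_1$ that $r^{-20}s\circ\sigma_r$ is still $C^1$-close to $f-\delta$. Zero is a regular value of $f-\delta$ on both $D^4$ and $\partial D^4$. So the zero set of $s$ meets the ball $\sigma_r(D^4)$ in a surface isotopic to $\sigma_r(f^{-1}(\delta)\cap D^4)$.
\end{proof}

\subsection{Topological flexibility of complex curves}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $C\in|L|$ be smooth. By Lemma \ref{cyclic} it is connected and has cyclic knot group. By Lemmas \ref{seifert} and \ref{local} it has an algebraically trivial handle and genus at least six. Theorem \ref{thmB}(b) shows that $C$ is topologically (spin) flexible.

Suppose finally that $L=L_1\otimes L_2$ with $L_1$ very ample and $L_2$ 6-jet ample. Both factors are very ample, so $L$ is ample. The bundle $L_2$ generates 5-jets at any point $p$. Multiplying its sections by a section of $L_1$ that is nonzero at $p$ shows that $L$ does too.
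\end{proof}

\begin{thebibliography}{BFLL18}

\bibitem[BFLL18]{BFLL} S.~Baader, P.~Feller, L.~Lewark and L.~Liechti, \emph{On the topological 4-genus of torus knots}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[BS25]{BS} I.~Banerjee and N.~Salter, \emph{Monodromy and vanishing cycles for sufficiently ample linear systems on simply connected surfaces}, preprint, 2025.

\bibitem[BS93]{BeS} M.~Beltrametti and A.~Sommese, \emph{On $k$-jet ampleness}, in Complex Analysis and Geometry, Plenum, 1993.

\bibitem[Bot59]{Bo} R.~Bott, \emph{On a theorem of Lefschetz}, Michigan Math. J. 6 (1959).

\bibitem[CS21]{CS} A.~Calderon and N.~Salter, \emph{Higher spin mapping class groups and strata of abelian differentials over Teichm\"uller space}, Adv. Math. 389 (2021).

\bibitem[CP23]{CP} A.~Conway and M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. 27 (2023).

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

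\bibitem[FK78]{FK} M.~Freedman and R.~Kirby, \emph{A geometric proof of Rochlin's theorem}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc., 1978.

\bibitem[FQ90]{FQ} M.~Freedman and F.~Quinn, \emph{Topology of 4-Manifolds}, Princeton University Press, 1990.

\bibitem[Gro02]{Gr} L.~Grove, \emph{Classical Groups and Geometric Algebra}, Grad. Stud. Math. 39, Amer. Math. Soc., 2002.

\bibitem[HK93]{HK} I.~Hambleton and M.~Kreck, \emph{Cancellation of hyperbolic forms and topological four-manifolds}, J. Reine Angew. Math. 443 (1993).

\bibitem[Hir02]{Hi02} S.~Hirose, \emph{On diffeomorphisms over surfaces trivially embedded in the 4-sphere}, Algebr. Geom. Topol. 2 (2002).

\bibitem[Hir05]{Hi05} S.~Hirose, \emph{Surfaces in the complex projective plane and their mapping class groups}, Algebr. Geom. Topol. 5 (2005).

\bibitem[Hum92]{Hu} S.~Humphries, \emph{Normal closures of powers of Dehn twists in mapping class groups}, Glasgow Math. J. 34 (1992).

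\bibitem[KT90]{KT} R.~Kirby and L.~Taylor, \emph{Pin structures on low-dimensional manifolds}, in Geometry of Low-Dimensional Manifolds 2, London Math. Soc. Lecture Note Ser. 151, 1990.

\bibitem[Ko89]{Ko} K.~H.~Ko, \emph{A Seifert-matrix interpretation of Cappell and Shaneson's approach to link cobordisms}, Math. Proc. Cambridge Philos. Soc. 106 (1989).

\bibitem[Leh26]{Le} J.~Lehman, \emph{Flexible surfaces in $\C P^2$ and $S^2\times S^2$}, arXiv:2602.14753.

\bibitem[LL26]{LL} J.~Lehman and T.~Lewis, \emph{Flexible algebraic curves and fake vanishing cycles}, arXiv:2611.31551.

\bibitem[Mil68]{Mi} J.~Milnor, \emph{Singular Points of Complex Hypersurfaces}, Ann. of Math. Stud. 61, Princeton University Press, 1968.

\bibitem[Nor83]{No} M.~Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983).

\bibitem[PRT25]{PRT} M.~Powell, A.~Ray and P.~Teichner, \emph{The 4-dimensional disc embedding theorem and dual spheres}, Selecta Math. (N.S.) 31 (2025); arXiv:2006.05209.

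\bibitem[Pyr26]{Py} A.~Pyronneau, \emph{Knotted surfaces with simply-connected complements}, arXiv:2607.15165.

\bibitem[Rud84]{Ru} L.~Rudolph, \emph{Some topologically locally-flat surfaces in the complex projective plane}, Comment. Math. Helv. 59 (1984).

\bibitem[Sak74]{Sa} K.~Sakamoto, \emph{The Seifert matrices of Milnor fiberings defined by holomorphic functions}, J. Math. Soc. Japan 26 (1974).

\end{thebibliography}
\end{document}
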